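\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\bcp}{\mathbb{C}\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\p}{\partial}

\title{The Loop Homology Algebra of Flag Manifolds and Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Jones and Yan constructed a spectral sequence for the loop homology algebra of a manifold and computed this algebra for spheres and complex projective spaces. We show that if $M$ is a torus bundle over a space whose cohomology is a complete intersection, then the integral loop homology algebra of $M$ is the homology of a differential Clifford algebra defined by one power series $W$. We give a recursion for $W$ for every flag manifold of every compact Lie group, and for every simply connected $G/K$ with $H^*(K;\bz)$ torsion free. No primes are inverted and no extension problems remain. We then find $W$ in closed form for complex Grassmannians and partial flag manifolds, where it is linear, and for $G_2/T$, where it cannot be.
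\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a closed, simply connected $d$-manifold. Chas and Sullivan \cite{CS} made $\bh_*(LM)=H_{*+d}(LM;\bz)$ into a graded commutative ring. In \cite{CJY} Cohen, Jones and Yan constructed a multiplicative spectral sequence from $H^*(M;H_*(\Omega M))$ to this ring, and used it to calculate the ring for $S^n$ and $\bcp^n$. The differentials and the extension problems have to be settled separately in each example.

The integral ring has since been found for the other simply connected symmetric spaces of rank one (see the account in \cite{COS}), for complex Stiefel manifolds \cite{T} and for Lie groups \cite{He}. Rationally there are general models \cite{FTV}. Berglund and B\"orjeson \cite{BB} give small integral models for manifolds that are known to be formal or coformal over $\bz$. For flag manifolds, Burfitt and Grbi\'c studied the integral cohomology of the free loop space in rank two \cite{BG1}, leaving part of the torsion for $G_2/T$ undetermined, and for $SU(4)/T$ \cite{BG2}. We know of no earlier calculation of the integral loop product for general flag manifolds, or even for general Grassmannians.

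Our aim is to replace the spectral sequence, for a class of manifolds containing all of these flag manifolds, by an explicit differential algebra whose homology is the loop homology ring itself.

We grade cohomologically. Let $P=\bz[x_1,\dots,x_n]$ have generators of positive even degree, and let $u_1,\dots,u_m$ be variables of even degree $\le 0$. We write $V[[u]]$ for the graded group of homogeneous power series with coefficients in $V$. The \emph{order} of a term is its total exponent in the power series variables. Given $W\in P[[u]]$ of degree $2$, let $\Cl(W)$ be the differential algebra generated over the central subring $P[[u]]$ by odd elements $\theta_1,\dots,\theta_n,\eta_1,\dots,\eta_m$, with
\begin{gather*}
d\theta_i=\frac{\p W}{\p x_i},\qquad \theta_i^2=-\frac12\frac{\p^2W}{\p x_i^2},\qquad \theta_i\theta_k+\theta_k\theta_i=-\frac{\p^2W}{\p x_i\p x_k},\\
d\eta_j=\frac{\p W}{\p u_j},\qquad \eta_j^2=\frac12\frac{\p^2W}{\p u_j^2},\qquad \eta_j\eta_k+\eta_k\eta_j=\frac{\p^2W}{\p u_j\p u_k},
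\end{gather*}
and $\theta_i\eta_j=-\eta_j\theta_i$. All of these series have integer coefficients.

Call a connected space $X$ of finite type a \emph{complete intersection} if $H^*(X;\bz)$ is torsion free and equal to $P/(f_1,\dots,f_l)$ for a regular sequence of homogeneous elements. We write $\bar f$ for the class of $f\in P$.

\begin{theorem}\label{main}
Let $M$ be a closed, simply connected manifold that is homotopy equivalent to a principal torus bundle over a complete intersection $X$. Let $f_{l+1},\dots,f_m\in P$ represent the Chern classes of the bundle (the case $m=l$, $M\simeq X$ is allowed), and put $|u_j|=2-|f_j|$. Then there is a series
$$W=f_1u_1+\dots+f_mu_m+(\text{terms of order}\ge2)\ \in P[[u]]$$
and an isomorphism of graded rings $\bh_*(LM)\cong H^{-*}(\Cl(W))$.
\end{theorem}

The higher terms of $W$ are computed with the following transform. Let $z_1,\dots,z_s$ and $y_1,\dots,y_s$ have degree $2$, and let $\Psi\in\bq[z][[\xi]]$ have degree $2$ and no constant term. Put $\Psi_j=\p\Psi/\p z_j$ and define
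$$\Psi^\sharp=\Psi-\sum_j\bigl(z_j\Psi_j+y_j\log(1-\Psi_j)\bigr)\in\bq[y][[\xi]],$$
where $z$ is the solution of the equations $z_j(1-\Psi_j)=y_j$.

\begin{theorem}\label{recursion}
Suppose in addition that there is a map $h:Y\to X$, split injective on integral cohomology, where $H^*(Y;\bz)$ is torsion free and generated by classes $y_1,\dots,y_s$ of degree $2$. Put $|\xi_i|=2-|x_i|$.
\begin{enumerate}
\item There are series $\Psi\in\bz[z][[\xi]]$ and $\varphi\in H^*(X;\bq)[[\xi]]$ such that $\varphi$ has linear term $\sum\bar x_i\xi_i$ and $h^*\varphi$ is the image of $\Psi^\sharp$ in $H^*(Y;\bq)[[\xi]]$.
\item For any such $\varphi$ there are series $W\in P[[u]]$, with linear term $\sum f_ju_j$, and $\xi_i\in H^*(X;\bq)[x][[u]]$, without constant term, such that
\begin{equation}\label{star}
W=\sum_ix_i\xi_i-\varphi(\xi)+\sum_{j>l}\bar f_j\log(1+u_j).\tag{$*$}
\end{equation}
Theorem \ref{main} holds for every such $W$.
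\end{enumerate}
Both equations can be solved one order at a time, and every solution up to a given order extends to all orders.
\end{theorem}

\begin{theorem}\label{homog}
Let $G$ be a compact connected Lie group. Theorems \ref{main} and \ref{recursion} apply to
\begin{enumerate}
\item every flag manifold $G/L$, where $L$ is the centralizer of a torus, and every simply connected principal torus bundle over $G/L$;
\item every simply connected $G/K$, where $K$ is closed and connected and $H^*(K;\bz)$ is torsion free.
\end{enumerate}
\end{theorem}

\noindent We use these theorems to make the following calculations.

\begin{theorem}\label{calc}
\begin{enumerate}
\item Let $M=U(N)/(U(n_1)\times\dots\times U(n_k))$ with $N=\sum n_a$, and let $c^a(t)=1+\sum_ic^a_it^i$ be the Chern polynomials of the tautological bundles. Write $\langle\ \rangle$ for the linear substitution $t^j\mapsto u_j$. Then $\bh_*(LM)$ is the homology ring of the algebra generated over the central subring $H^*(M;\bz)[u_1,\dots,u_N]$ by odd elements $\theta^a_i$, $1\le i\le n_a$, where
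$$d\theta^a_i=\Bigl\langle t^i\prod_{b\ne a}c^b(t)\Bigr\rangle,\qquad
\theta^a_i\theta^b_j+\theta^b_j\theta^a_i=-\Bigl\langle t^{i+j}\prod_{g\ne a,b}c^g(t)\Bigr\rangle\quad(a\ne b),$$
and the $\theta^a_i$ with a fixed $a$ generate an exterior algebra. The homological degrees of $c^a_i$, $\theta^a_i$, $u_j$ are $-2i$, $2i-1$, $2j-2$.
\item Write $H^*(G_2/T;\bz)=\bz[x_1,x_2,x_3,w]/(\sigma_1,\sigma_2,\sigma_3-2w,w^2)$, where $\sigma_j$ is the $j$th elementary symmetric function of the $x_i$. For $M=G_2/T$ one can take
$$W=\sigma_1u_1+\sigma_2u_2+\sigma_3u_3-\frac{2wu_3}{(1+u_1)^3}+\frac{3wu_2^2}{(1+u_1)^4}+w^2u_4.$$
The linear term alone gives the wrong groups: $\bh_*(LM)$ is not additively isomorphic to the Hochschild cohomology of the ring $H^*(M;\bz)$.
\end{enumerate}
\end{theorem}

The class of manifolds in theorem \ref{main} contains $S^n$ for $n>1$ and $\bcp^n$. It does not contain all simply connected homogeneous spaces, and we show at the end of section 3 that the models used here do not exist for $SU(3)/SO(3)$.

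Several ideas come from earlier work. When $W$ is linear, our Clifford algebra reduces to the one found by Buchweitz and Roberts \cite{BR} for the Hochschild cohomology of a complete intersection ring. Section 1 adapts methods from the theory of matrix factorizations \cite{D,Sh,Tu}. Power series of this kind classify multiplications on regular quotients of ring spectra \cite{A}. Homotopy Gerstenhaber and $E_2$ structures on spaces with polynomial cohomology are exploited in \cite{F,Ho}, and torsion free obstruction groups are used to pass from $\bq$ to $\bz$ in \cite{BB}. The transform $\Psi^\sharp$ resembles the framing operation of \cite{SVW}.

In section 1 we attach a differential algebra $A_W$ to a series $W$ and compute its Hochschild cohomology ring. In section 2 we show that $C^*(M)$ is equivalent to some $A_W$, and prove theorems \ref{main} and \ref{recursion}. Section 3 contains the proofs of theorems \ref{homog} and \ref{calc}.

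\section{The Loop Product and Clifford Algebras}

For $M$ closed and simply connected there is a ring isomorphism
\begin{equation}\label{cj}
\bh_*(LM)\cong HH^{-*}(C^*(M;\bz)).
\end{equation}
This is due to Cohen and Jones \cite{CJ}; see also \cite{Mo}, and \cite[Theorem 4.1]{BB} for the statement over a commutative ring. Here $HH^*(A)$ is the derived endomorphism ring of $A$ as a module over $A^e=A\otimes A^{op}$. It depends only on the quasi-isomorphism type of $A$.

\begin{definition}
Let $P$ be any commutative ring graded in even degrees, and let $W=\sum f_ju_j+\cdots\in P[[u]]$ have degree $2$ and no constant term. Let $A_W$ be the free associative $P$-algebra on generators $e_I$, indexed by the nonzero multi-indices. Its differential is defined by requiring that $e=\sum e_Iu^I$ have degree $1$ and satisfy
$$de+e^2=W.$$
\end{definition}

Throughout, $P$ is central in a $P$-algebra. Let $\Gamma$ be the coalgebra dual to $\bz[u]$, on which the $u_j$ act by contraction. It is graded by a \emph{weight} dual to order. Then $A_0=P\otimes\Omega\Gamma$, where $\Omega$ denotes the cobar construction. Write $e_j$ for the coefficient of $u_j$ in $e$, so that $de_j=f_j$.

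\begin{lemma}\label{koszul}
The products $e_{j_1}\cdots e_{j_k}$ with $j_1<\dots<j_k$ span over $P$ a copy of the Koszul complex of $f_1,\dots,f_m$. Its inclusion in $A_W$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Give $e_I$ weight $|I|$. This defines an increasing, exhaustive filtration, bounded below, whose associated graded algebra is $A_0$. The cohomology of $\Omega\Gamma$ is $\operatorname{Ext}_{\bz[u]}(\bz,\bz)$, the exterior algebra on the $e_j$. So the inclusion is a quasi-isomorphism on associated graded complexes.
\end{proof}

\begin{theorem}\label{hh}
For $P=\bz[x_1,\dots,x_n]$ there is a ring isomorphism $HH^*(A_W)\cong H^*(\Cl(W))$.
\end{theorem}

\begin{proof}
Put $A=A_W$ and $R=P[[u]]$. We have $\Cl(W)=\Cl_u\otimes_R\Cl_x$, where the factors are generated by the $\eta_j$ and by the $\theta_i$. Each is free over $R$ on the increasing monomials in its generators.

We first construct a resolution of $A$. In $A^e$ let $x,e$ refer to the first factor. Let $x'$ be the second copy of $x$, and let $e'$ be minus the second copy of $e$. Then $de'+e'^2=-W'$, where $W'=W(x',u)$. Choose $\nabla_i\in\bz[x,x'][[u]]$, without constant term, such that $W-W'=\sum(x_i-x_i')\nabla_i$. Let $\Lambda$ be the exterior algebra on generators of degrees $|x_i|-1$, and let $a_i$ and $b_i$ be contraction and multiplication by the $i$th generator. The element
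$$\tau=e+e'+\sum_i\bigl((x_i-x'_i)a_i-\nabla_ib_i\bigr)\ \in\ \ce=(\End(\Lambda)\otimes A^e)[[u]]$$
satisfies $d\tau+\tau^2=0$. Hence $F=\Lambda\otimes\Gamma\otimes A^e$, with differential $d+\tau$, is a right $A^e$-module on which the differential algebra $(\ce,d+[\tau,-])$ acts. It is semifree, because $\tau$ lowers either the weight in $\Gamma$ or, keeping that fixed, the length in $\Lambda$.

The counits of $\Lambda$ and $\Gamma$ and the product of $A$ define a chain map $\varepsilon:F\to A$. Filtering by total weight reduces $\varepsilon$ to the case $W=0$. There it is the tensor product of the Koszul resolution of $P$ with the standard resolution $\Omega\Gamma\otimes\Gamma\otimes\Omega\Gamma\to\Omega\Gamma$. So $\varepsilon$ is a quasi-isomorphism. Thus $HH^*(A)=H^*(\End_{A^e}F)$, and composition with $\varepsilon$ is a quasi-isomorphism $\End_{A^e}F\to\Hom_{A^e}(F,A)$.

Next we find the $\theta_i$. Let $E=(A\otimes1)[[u]]\subset\ce$. This is an $R$-algebra with differential $d_e=d+[e,-]$. Since $\nabla_i=\p W/\p x_i$ when $x'=x$, we can choose $s_{ik}\in\bz[x,x'][[u]]$ with
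$$\sum_ks_{ik}(x_k-x'_k)=\nabla_i-\p W/\p x_i.$$
Put $\tilde\theta_i=-a_i-\sum_ks_{ik}b_k$. These elements graded commute with $E$, and
$$[\tau,\tilde\theta_i]=\p W/\p x_i,\qquad \tilde\theta_i^2=s_{ii},\qquad\tilde\theta_i\tilde\theta_k+\tilde\theta_k\tilde\theta_i=s_{ik}+s_{ki}.$$
With $h=x-x'$ we have $\sum s_{ik}h_ih_k=W(x)-W(x-h)-\sum h_i\,\p W/\p x_i$. Comparing the terms quadratic in $h$ shows that at $x'=x$ these relations become those of $\Cl_x$.

Define a chain map $\ell:E\otimes_R\Cl_x\to\ce$ by $\ell(\alpha\otimes\theta^J)=\alpha\tilde\theta^J$ on increasing monomials. Every element of $\Hom_{A^e}(F,A)$ is uniquely a sum $\sum_J\varepsilon\circ\alpha_Ja^J$ with $\alpha_J\in E$. We have $\varepsilon\circ b_i=0$ and $\varepsilon\circ(x_i-x_i')=0$, so $\varepsilon\circ\alpha\tilde\theta^J$ equals $\pm\varepsilon\circ\alpha a^J$ plus terms with smaller $J$. Therefore $\varepsilon\circ\ell$ is an isomorphism of complexes. Moreover $\ell(vv')-\ell(v)\ell(v')$ lies in the ideal generated by the central elements $x_i-x'_i$, and so is killed by $\varepsilon$. It follows that $\ell$ induces a ring isomorphism
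$$H^*(E\otimes_R\Cl_x)\cong HH^*(A).$$

Finally we replace $E$ by $\Cl_u$. With new variables $v$, the series $\tilde e=e(u+v)-e(u)$ satisfies
\begin{equation}\label{taylor}
d_e\tilde e+\tilde e^{\,2}=W(u+v)-W(u).
\end{equation}
Let $D$ be the free associative $R$-algebra on the $\eta_j$, with $d\eta_j=\p W/\p u_j$. By the linear part of (\ref{taylor}), $\eta_j\mapsto\p e/\p u_j$ defines a map of differential algebras $\lambda:D\to E$. The increasing monomials define an $R$-linear chain map $\iota:\Cl_u\to D$ splitting the projection. The composite $\lambda\iota$ is a quasi-isomorphism, since both sides are $u$-adically complete and lemma \ref{koszul} applies to the associated graded complexes.

Let $I$ be the kernel of $D\to\Cl_u$. For $j\le k$ let $r_{kj}\in I$ be the defining relation that contains $\eta_k\eta_j$. It is a cycle. By the quadratic part of (\ref{taylor}), $\lambda(r_{kj})=d_e\rho_{kj}$, where $-\rho_{kj}$ is the coefficient of $v_jv_k$ in $\tilde e$. Locating the first place at which a word fails to increase strictly shows that $I$ has an $R$-basis consisting of the elements $w\,r_{kj}\,w'$, where $w\eta_k$ is a strictly increasing word and $w'$ is any word. The differential only deletes letters of $w$ and $w'$, and this preserves the condition on $w$. Hence
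$$w\,r_{kj}\,w'\longmapsto(-1)^{|w|}\lambda(w)\rho_{kj}\lambda(w')$$
is an $R$-linear null homotopy of $\lambda|_I$. Since $\iota(v)\iota(v')-\iota(vv')\in I$, the map $\lambda\iota$ is multiplicative up to an $R$-linear homotopy. Now $\Cl_x$ has a finite filtration by subcomplexes whose quotients are free $R$-modules with zero differential. Tensoring with it gives a ring isomorphism $H^*(\Cl(W))\cong H^*(E\otimes_R\Cl_x)$.
\end{proof}

\section{The Potential of a Complete Intersection}

In this section we prove theorems \ref{main} and \ref{recursion}. We make the cochains of $X$ into an algebra over $P$, extract $W$ from this structure, and then compute $W$ rationally. From now on all power series being solved for have no constant term.

\begin{definition}
A series $W\in P[[u]]$ is a \emph{potential} for a differential $P$-algebra $\ca$ if $de+e^2=W$ has a solution $e\in\ca[[u]]$ of degree $1$. Such a solution is the same as a map $A_W\to\ca$.
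\end{definition}

\begin{lemma}\label{obs}
Suppose that $H^*(\ca)$ lies in even degrees and that $de+e^2=W$ holds in orders $<k$. Then the part of $W-de-e^2$ of order $k$ is a cocycle, and its class $o_k(W)$ does not depend on $e$. If this class vanishes, then $e$ can be corrected in order $k$ so that the equation holds in orders $\le k$.
\end{lemma}

\begin{proof}
The series $Z=W-de-e^2$ satisfies $dZ+[e,Z]=0$, so its leading part is a cocycle. The last assertion is then clear. Let $e'$ be another solution in orders $<k$, which first differs from $e$ in order $j<k$. The difference in order $j$ has odd cocycles as coefficients, so it equals $d\gamma$ for some $\gamma$. With $g=1+\gamma$, replacing $e'$ by $ge'g^{-1}-(dg)g^{-1}$ removes this difference. It conjugates $W-de'-e'^2$ by $g$, and so does not change its part of order $k$. We may thus assume that $e'=e$ in orders $<k$, and then the two cocycles differ by a coboundary.
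\end{proof}

This lemma has two consequences. First, if a map between such $P$-algebras is injective on cohomology, then the two algebras have the same potentials, to each order, and their obstruction classes correspond. Second, suppose that $P\to H^*(\ca)$ is onto, with kernel generated by a regular sequence $f$. Then $\ca$ has a potential with linear term $\sum f_ju_j$, because each obstruction can be cancelled by choosing the next term of $W$. For every potential with this linear term, $A_W\to\ca$ is a quasi-isomorphism by lemma \ref{koszul}.

We now recall the multiplicative structure on the bar construction. Regard spaces as pointed simplicial sets, and let $\co^p$ be the group of all $p$-cochains on $X$. For $a\in\co^p$ and $b\in\co^q$ put
$$(a\circ_ib)(\sigma)=a(\sigma|_{0,\dots,i-1,\,i+q-1,\dots,p+q-1})\;b(\sigma|_{i-1,\dots,i+q-1}).$$
By \cite{GV} these operations make $\co$ an operad, and the associated braces make the tensor coalgebra on the desuspension of $\co$ a bialgebra. With suitable sign conventions the bar differential is the commutator with $[\mu]$, where $\mu$ is the constant $2$-cochain $1$. The bar construction $BC$ of the normalized cochains $C=C^*(X)$ is a differential sub-bialgebra. An augmented differential algebra with braces of this kind is a \emph{homotopy Gerstenhaber algebra}, or hga. A commutative differential algebra is an hga, with the shuffle product on $BC$.

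\begin{definition}
Let $\xi_1,\dots,\xi_n$ have even degrees $\le0$. A \emph{twisting element} of an hga $C$ is a series $\omega=\sum\omega_i\xi_i+\cdots\in C[[\xi]]$ of degree $2$ such that $d[\omega]+[\omega]^2=0$ in $BC[[\xi]]$. Two twisting elements are \emph{gauge equivalent} if $[\omega']=g[\omega]g^{-1}-(dg)g^{-1}$ for a group-like element $g=1+\cdots\in BC[[\xi]]$ of degree $0$.
\end{definition}

\begin{proposition}\label{strict}
Let $\omega$ be a twisting element of a torsion free hga $C$, and put $|x_i|=2-|\xi_i|$. There is a natural differential $P$-algebra $\ca(C,\omega)$, with natural quasi-isomorphisms of differential rings
$$C\longleftarrow\Omega BC\longrightarrow\ca(C,\omega),$$
under which $x_i$ corresponds to the class of $\omega_i$. Gauge equivalent elements give isomorphic $P$-algebras.
\end{proposition}

\begin{proof}
Let $\Gamma$ be dual to $\bz[\xi]$. Since $[\omega]$ is primitive, left multiplication by $[\omega]$ is a coderivation of $N=BC\otimes\Gamma$, and $d+[\omega]$ makes $N$ a differential coalgebra. Let $\kappa:N\to P$ be the tensor product of the counit of $BC$ with $\sum x_i\xi_i\in\Hom(\Gamma,P)$. It is a central cocycle for the convolution product. Define $\ca(C,\omega)$ to be $P\otimes\Omega N$, with the differential for which the universal map $t:N\to\ca(C,\omega)$ satisfies $dt+td+t*t=\kappa$.

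Filter by the weight in $\Gamma$. The associated graded algebra is $P\otimes\Omega(BC\otimes\Gamma)$. By the Eilenberg--Zilber theorem for the cobar construction, its cohomology is $P\otimes H^*(C)\otimes\Lambda[e_1,\dots,e_n]$. The next differential sends $e_i$ to $x_i-\omega_i$. These elements form a regular sequence with quotient $H^*(C)$, so the inclusion of $\Omega BC$ is a quasi-isomorphism. For a gauge equivalence, multiplication by $g$ is an isomorphism of the two differential coalgebras that preserves $\kappa$ and restricts to the identity on $BC$.
\end{proof}

We write $\ca(X,\omega)$ when $C=C^*(X;\bz)$. Rationally there are natural quasi-isomorphisms
\begin{equation}\label{zigzag}
C^*(X;\bq)\longrightarrow(C_{PL}\otimes A_{PL})(X)\longleftarrow A_{PL}(X)
\end{equation}
\cite[\S10]{FHT}. These are maps of hgas, where the braces on the middle term are extended linearly over the commutative factor. Rational twisting elements are the Maurer--Cartan elements of the Lie algebra of primitives of $BC$, with coefficients in $(\xi)$. By the Goldman--Millson theorem \cite{DR}, quasi-isomorphisms induce bijections on their gauge equivalence classes. For $A_{PL}(X)$ the bracket vanishes and these classes are just cohomology classes. So a twisting element $\omega$ on $X$ has a \emph{logarithm}
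$$\log\omega\in H^*(X;\bq)[[\xi]],$$
which determines its rational gauge class. The logarithm is natural in $X$ and under substitutions of the variables. If $\omega$ and $\omega'$ agree in orders $<k$, then so do their logarithms, and in order $k$ these differ by the class of the cocycle $\omega'-\omega$.

\begin{lemma}\label{logs}
Suppose that $H^*(X;\bz)$ is torsion free, of finite type and even.
\begin{enumerate}
\item Let $\omega$ be an integral twisting element and $\delta\in H^*(X;\bz)[[\xi]]$ a series of degree $2$ and pure order $k$. There is an integral twisting element $\omega'$, equal to $\omega$ in orders $<k$, with $\log\omega'=\log\omega+\delta$ in orders $\le k$.
\item If the logarithms of two integral twisting elements agree in orders $<k$, then their difference in order $k$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add cocycles representing $\delta$ to $\omega$. The defining equation still holds in orders $\le k$. The error $Z=d[\omega']+[\omega']^2$ is primitive and satisfies $dZ+[[\omega'],Z]=0$. Its leading part is therefore given by odd cocycles of $C$. These are coboundaries, so the error can be removed order by order.

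For (2), suppose that the two elements first differ in order $j<k$. The difference is a cocycle which is rationally exact, and hence exact. A gauge transformation by the group-like element $\sum_r[\gamma|\cdots|\gamma]$, with $r$ bars' entries equal to a suitable $\gamma$ of order $j$, removes it and does not change the logarithm. So we may assume that the elements agree in orders $<k$, and then the claim is clear.
\end{proof}

Taking $\omega=0$ in (1) shows that every integral linear term occurs. Classes of degree $2$ can be adjoined by an explicit formula.

\begin{lemma}\label{twist}
Let $c$ be a normalized integral $2$-cocycle and $\zeta$ a new variable of degree $0$. There is a natural operation $\Tw_c$, from twisting elements in the variables $\xi$ to twisting elements in the variables $(\xi,\zeta)$, such that
$$\log\Tw_c(\omega)=\log\omega+[c]\log(1+\zeta).$$
If $c=0$ then $\Tw_c(\omega)=\omega$.
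\end{lemma}

\begin{proof}
For a $p$-simplex $\sigma$ put $\alpha(\sigma)=\sum_{j=1}^{p-1}c(\sigma|_{0,j,j+1})$. Since $c$ is a cocycle, any other triangulation of the polygon with vertices $0,\dots,p$ gives the same sum. So $\alpha(\sigma)$ is the sum of the values of $\alpha$ on the two simplices occurring in $(a\circ_ib)(\sigma)$. Pointwise multiplication by $(1+\zeta)^\alpha$ is therefore an automorphism of the operad $\co[[\xi,\zeta]]$. The equation for a twisting element is $[\mu+\omega]^2=0$, and gauge equivalence is conjugation of $[\mu+\omega]$. Hence
$$\Tw_c(\omega)=(1+\zeta)^\alpha(\mu+\omega)-\mu$$
is a twisting element, and $\Tw_c$ respects gauge equivalence. The cochains occurring here are normalized, and the new linear term is $c\zeta$.

To compute the logarithm, work over $\bq$ and put $1+\zeta=\exp\nu$. Up to any given order, $\log\omega$ is a finite sum of classes times monomials. By naturality it is enough to treat $X=K(\bz,2)\times\prod K(\bq,d_i)$ with the $d_i$ even, where $c$ is the fundamental cocycle of the first factor and $\log\omega=\sum\iota_i\xi_i$ for the fundamental classes $\iota_i$ of the others. Multiplying one factor of $X$ by an integer has the same effect on the gauge class of $\Tw_c(\omega)$ as multiplying the corresponding variable $\nu$ or $\xi_i$ by that integer. So $\log\Tw_c(\omega)$ is a power series in the products $[c]\nu$ and $\iota_i\xi_i$. Each product has degree $2$, and so does the series. It therefore equals its linear term $[c]\nu+\sum\iota_i\xi_i$.
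\end{proof}

\begin{proposition}\label{rational}
Let $X$ be a complete intersection, and let $\omega$ be an integral twisting element on $X$ with logarithm $\varphi=\sum\bar x_i\xi_i+\cdots$, where the $\bar x_i$ are arbitrary classes. Let $W\in\bq[x][[u]]$, and suppose that there are series $\xi_i\in H^*(X;\bq)[x][[u]]$ for which
$$Z=W-\sum x_i\xi_i+\varphi(\xi)$$
vanishes in orders $<k$. Then $W$ is a potential for $\ca(X,\omega)\otimes\bq$ in orders $<k$, and $o_k(W)$ is the part of $Z$ of order $k$, evaluated at $x=\bar x$.
\end{proposition}

\begin{proof}
Put $H=H^*(X;\bq)$. The Koszul complex of the relations of $H$ is a free commutative differential algebra, and it maps quasi-isomorphically to both $A_{PL}(X)$ and $H$. By (\ref{zigzag}) and proposition \ref{strict}, a chain of quasi-isomorphisms of $\bq[x]$-algebras joins $\ca(X,\omega)\otimes\bq$ to $\ca(H,\varphi)$.

Let $A'$ be the algebra $A_V$ over the ring $H[x]$, for the series $V=\sum x_i\xi_i-\varphi$ in the variables $\xi$. Define $t:BH\otimes\Gamma\to A'$ to be the universal twisting cochain $t_H$ on $BH\otimes1$, the series $e$ on $1\otimes\Gamma$, and zero on the remaining summand. Since $H$ is central, $t_H$ and $e$ anticommute under convolution. Multiplication by $[\varphi]$ contributes $\varphi$ to $td$. Thus $dt+td+t*t=V+\varphi=\kappa$, and $t$ defines a map $\ca(H,\varphi)\to A'$. By lemma \ref{koszul} the cohomology of $A'$ is $H[x]/(x-\bar x)=H$, so this map is a quasi-isomorphism.

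The coefficients of the series $\xi_i(u)$ are central cocycles of $A'$. Hence $e'=e(\xi(u))$ satisfies $W-de'-e'^2=Z$, and lemma \ref{obs} gives the result.
\end{proof}

We now prove theorem \ref{main}. Let $T$ be the structure group of the bundle. Choose a Kan fibration $X\to BT=K(\bz^{m-l},2)$ whose fiber $M'$ is equivalent to $M$, and such that the fundamental cocycles pull back to cocycles $c_j$ representing $-\bar f_j$, $j>l$. Choose any integral twisting element $\omega$ on $X$ whose logarithm $\varphi$ has linear term $\sum\bar x_i\xi_i$. Applying the operations $\Tw_{c_j}$ gives a twisting element $\tilde\omega$ with
$$\log\tilde\omega=\varphi-\sum_{j>l}\bar f_j\log(1+\zeta_j).$$
Setting $\xi=0$ in $\tilde\omega$ gives a twisting element $\omega_0$ that is pulled back from $BT$ and vanishes on $M'$.

The algebra $\ca(X,\tilde\omega)$ is an algebra over $P[q]$, where $q_j$ corresponds to $\zeta_j$. Its cohomology is the quotient of $P[q]$ by the regular sequence consisting of the $f_j$ for $j\le l$ and the $f_j+q_j$ for $j>l$. Since $P$ already maps onto this cohomology, there is a potential of the form
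$$\tilde W=W(x,u)+\sum_{j>l}q_ju_j,\qquad W=\sum_{j\le m}f_ju_j+\cdots\in P[[u]].$$
For any such potential we have quasi-isomorphisms of $\bz[q]$-algebras
$$A_{\tilde W}\longrightarrow\ca(X,\tilde\omega)\longleftarrow\ca(X,\omega_0).$$
As graded modules all three have the form $\bz[q]\otimes V$. Their quotients by $(q)$ therefore compute the derived tensor product with $\bz$ over $\bz[q]$, and remain quasi-isomorphic. The first quotient is $A_W$.

The last quotient maps to $C^*(M')$, by restriction to $\ca(M',0)/(q)=\Omega(BC^*(M')\otimes\Gamma)$ followed by the counit of $\Gamma$ and the map $\Omega BC^*(M')\to C^*(M')$. The map $\bz[q]\to\ca(BT,\omega_0)$ is a quasi-isomorphism. So, by the naturality in proposition \ref{strict}, our map induces in cohomology the Eilenberg--Moore isomorphism
$$\operatorname{Tor}_{C^*(BT)}(C^*(X),\bz)\cong H^*(M').$$
We conclude that $C^*(M;\bz)$ is quasi-isomorphic to $A_W$ as a differential ring. Together with (\ref{cj}) and theorem \ref{hh}, this proves theorem \ref{main}.

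The same argument identifies $W$ in terms of $\varphi$. Suppose that an integral $W$ satisfies (\ref{star}) in orders $<k$. Apply proposition \ref{rational} to $\tilde\omega$ and $\tilde W$, with the substitution $\zeta_j=u_j$. The terms $q_ju_j$ cancel, so $Z$ is the difference of the two sides of (\ref{star}). Since $H^*(X;\bz)$ is torsion free, $\tilde W$ is an integral potential in orders $<k$, and $o_k(\tilde W)$ is an integral class. We can therefore choose the terms of $W$ of order $k$ in $P$ so that this class vanishes. The part of $Z$ of order $k$ then lies in the ideal generated by the $x_i-\bar x_i$, and it can be removed by changing the $\xi_i$ in order $k$. So solutions of (\ref{star}) exist and every partial solution extends. For every solution, $\tilde W$ is a potential.

This proves part (2) of theorem \ref{recursion} whenever $\varphi$ is the logarithm of an integral twisting element. It remains to find these logarithms.

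\begin{lemma}\label{transform}
The series $\Psi^\sharp$ is the unique $\varphi\in\bq[y][[\xi]]$ for which there are series $\zeta_j\in\bq[y,z][[\xi]]$ with
\begin{equation}\label{sharp}
\varphi(y,\xi)=\Psi(z,\xi)+\sum_j\bigl(z_j\zeta_j-y_j\log(1+\zeta_j)\bigr).
\end{equation}
If $\Psi$ and $\Psi'$ agree in orders $<k$, then so do their transforms, and in order $k$ the transforms differ by $(\Psi'-\Psi)(y,\xi)$. In particular $\Psi\mapsto\Psi^\sharp$ is a bijection.
\end{lemma}

\begin{proof}
A change $\delta_j$ of $\zeta_j$ in order $k$ changes the right side in that order by $\sum(z_j-y_j)\delta_j$. So we can make the right side independent of $z$, one order at a time. This gives existence, and also the statement about order $k$ once uniqueness is known. Given any solution, differentiate (\ref{sharp}) with respect to $z_j$, and then substitute the solution $z$ of the equations $z_i(1+\zeta_i)=y_i$. The terms containing derivatives of $\zeta$ cancel, leaving $\zeta_j=-\Psi_j$. Substituting this in (\ref{sharp}) gives $\varphi=\Psi^\sharp$.
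\end{proof}

\begin{proposition}\label{lattice}
Let $H^*(X;\bz)$ be torsion free, of finite type and even, and let $h:Y\to X$ be as in theorem \ref{recursion}. A series $\varphi\in H^*(X;\bq)[[\xi]]$ of degree $2$ is the logarithm of an integral twisting element if and only if $h^*\varphi$ is the image of $\Psi^\sharp$ for some $\Psi\in\bz[z][[\xi]]$.
\end{proposition}

\begin{proof}
In this proof a logarithm means the logarithm of an integral twisting element. By part (1) of lemma \ref{logs} and induction, $\varphi$ is a logarithm provided that it has the following property: whenever a logarithm agrees with $\varphi$ in orders $<k$, the difference in order $k$ is integral.

First take $X=Y=BT$, with cohomology $\bz[y]$. Let $\varphi=\log\omega$. Applying lemma \ref{twist} to cocycles representing the $y_j$ gives $\tilde\omega$ with logarithm $\varphi+\sum y_j\log(1+\zeta_j)$. Then $\ca(BT,\tilde\omega)$ is an algebra over $\bz[x,z]$, and $\bz[z]$ maps isomorphically to its cohomology. By lemma \ref{obs}, its rationalization has exactly one potential of the form $\sum x_iu_i-\Psi(z,u)$, and this potential is integral. Now let $\Psi'$ be the rational series whose transform is $\varphi$. By (\ref{sharp}),
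$$\sum x_iu_i-\Psi'(z,u)=\sum x_iu_i+\sum z_j\zeta_j-\varphi(y,u)-\sum y_j\log(1+\zeta_j).$$
By proposition \ref{rational} the left side is a potential. So $\Psi'=\Psi$, and $\Psi'$ is integral. Conversely, if $\Psi$ is integral, then what we have just proved and lemma \ref{transform} show that $\Psi^\sharp$ has the property above.

Next, the classes $y_j$ define a map $g:Y\to BT$ that is onto in cohomology. Each $g^*\Psi^\sharp$ with $\Psi$ integral is a logarithm on $Y$. If it agrees with a given logarithm in orders $<k$, then the difference in order $k$ is integral by lemma \ref{logs}, and it can be removed by changing $\Psi$ in order $k$. So every logarithm on $Y$ has this form.

Finally, if $\varphi$ is a logarithm then so is $h^*\varphi$. Conversely, suppose that $h^*\varphi$ is a logarithm. Since $h^*$ is split injective, a rational class on $X$ is integral if its pullback is. So part (2) of lemma \ref{logs}, applied to $Y$, shows that $\varphi$ has the property above.
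\end{proof}

There are logarithms with linear term $\sum\bar x_i\xi_i$, so this gives part (1) of theorem \ref{recursion}, and it shows that every $\varphi$ occurring there is a logarithm. If $\Psi$ and $\varphi$ solve (1) only in orders $<k$, the last paragraph of the proof produces a logarithm equal to $\varphi$ in those orders. The paragraph before it then extends $\Psi$ without changing it in those orders. This completes the proof of theorem \ref{recursion}.

\section{The Loop Product on Flag Manifolds and Homogeneous Spaces}

We begin with theorem \ref{homog}. Let $T$ be a maximal torus of $G$ contained in $L$. The integral cohomology rings of $G/T$, $G/L$ and $L/T$ are torsion free and even \cite{BS}. Hence $H^*(G/T)$ is a free module over $H^*(G/L)$, with a basis containing $1$.

We use two facts from algebra. For $k=\bq$ or $\bff_p$, the ring $H^*(G/T;k)$ is a complete intersection. This is due to Borel \cite{Bo} for $\bq$. For $\bff_p$, Kac \cite{K} shows that the subring generated in degree $2$ is a complete intersection, that the whole ring is free over it, and that the quotient is a truncated polynomial algebra. The second fact is Avramov's theorem \cite{Av}: the target of a flat local homomorphism is a complete intersection if and only if the source and the closed fiber are. It completes the deduction from Kac's result, and it also shows that $H^*(G/L;k)$ is a complete intersection.

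Now write $H^*(G/L;\bz)=P/I$, where $P$ has $n$ generators. For each $k$ the ideal $I\otimes k$ of $P\otimes k$ is minimally generated by $n$ elements. So the finitely generated group $I/P^{>0}I$ has dimension $n$ after tensoring with each $k$, and is therefore free of rank $n$. A homogeneous basis lifts to $n$ generators of $I$. They form a regular sequence, because $P$ is Cohen--Macaulay and $I$ has height $n$. Thus $G/L$ is a complete intersection.

Let $Y_0\to G/T$ be the Bott--Samelson map of a reduced word for the longest element of the Weyl group. It is $T$-equivariant and has degree one, so it is split injective on cohomology. The manifold $Y_0$ is a tower of $\bcp^1$-bundles, and its cohomology is torsion free and generated in degree $2$ \cite{BS}. Taking $X=G/L$ and $Y=Y_0$ proves part (1).

For part (2), put $X=EK\times_K(G/T)$. Then $EK\times_KG\simeq G/K$ is a principal $T$-bundle over $X$. The ring $H^*(BK;\bz)$ is polynomial on even generators \cite{Bo}, and $H^*(X)$ is free over it with quotient $H^*(G/T)$. Lifting the generators and relations of $H^*(G/T)$ therefore presents $H^*(X)$ over $H^*(BK)$. The generators of $H^*(BK)$ together with the lifted relations form a regular sequence, so the lifted relations do too. Thus $X$ is a complete intersection.

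We may assume that $T$ contains a maximal torus $S$ of $K$. Put $Y=ES\times_SY_0$. Its cohomology is torsion free and generated in degree $2$. By the Leray--Hirsch theorem, both maps in
$$Y\longrightarrow ES\times_S(G/T)\longrightarrow X$$
are split injective on cohomology. This completes the proof of theorem \ref{homog}.

For a flag manifold the recursion is finite. We can choose a presentation with no relations of degree $2$. Then all the $u_j$ have negative degree, the obstructions of high order lie above the dimension, and $W$ can be taken to be a polynomial.

Before the remaining calculations we note a simplification. Suppose that $M\simeq X$ and $W=\sum f_ju_j$. Then $\Cl_u$ is the Koszul resolution of $H^*(M)[[u]]$, so setting $\eta_j=0$ gives a quasi-isomorphism of differential algebras
\begin{equation}\label{linear}
\Cl(W)\longrightarrow H^*(M)[[u]]\otimes_{P[[u]]}\Cl_x.
\end{equation}
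For example, if $H^*(M)=\bz[x]/(x^{k+1})$ with $|x|$ even, all obstructions of order $\ge2$ lie above the dimension. We obtain the algebra with $d\theta=(k+1)x^ku$ and $\theta^2=-\binom{k+1}2x^{k-1}u$. Its homology is generated by $x$, $x\theta$ and $u$, and it is the ring found in \cite{CJY} for even spheres and for $\bcp^k$.

We now prove part (1) of theorem \ref{calc}. Put $L=\prod U(n_a)$. The generators $x_i$ are the $c^a_i$, and the relation $f_j$ is the coefficient of $t^j$ in $\prod c^a(t)$, $1\le j\le N$. Let $x_i(z)$ be the corresponding elementary symmetric functions of the blocks of $z_1,\dots,z_N$. Then $f_j(x(z))=\sigma_j(z)$. Put
$$\varphi=\Bigl(\sum_ix_i(z)\xi_i\Bigr)^\sharp.$$
The transform commutes with permutations of the $z_j$ and $y_j$, so $\varphi$ lies in $H^*(BL;\bq)[[\xi]]$. By proposition \ref{lattice}, applied to $BT\to BL$, it is a logarithm on $BL$. Hence it restricts to a logarithm on $M$.

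Solving one order at a time, we find series $\xi_i\in H^*(BL;\bq)[x][[u]]$ and $\chi\in H^*(BL;\bq)[[u]]$ such that
\begin{equation}\label{chi}
\sum f_j(x)u_j-\chi=\sum x_i\xi_i-\varphi(\xi).
\end{equation}
Put $x=x(z)$ and expand $\varphi$ by (\ref{sharp}). The terms $x_i(z)\xi_i$ cancel, and we get
$$\chi=\sum\sigma_j(z)u_j+\sum\bigl(z_j\zeta_j-y_j\log(1+\zeta_j)\bigr)$$
for some $\zeta_j\in\bq[y,z][[u]]$. By lemma \ref{transform}, $\chi=(\sum\sigma_j(z)u_j)^\sharp$. Its coefficients are thus symmetric functions of all the $y_j$, of positive degree, and they vanish on $M$. So (\ref{chi}) restricts on $M$ to (\ref{star}) with $W=\sum f_ju_j$. In particular $C^*(M;\bz)$ is formal.

The target of (\ref{linear}) is now the algebra in the theorem, with power series in place of polynomials. Give each $u_j$ weight $2$ and each $\theta^a_i$ weight $1$. The differential raises weight by $1$, so in each degree the homology is the product of its pieces of fixed weight. It is also finitely generated, so only finitely many pieces are nonzero. Hence polynomials give the same homology. This proves part (1).

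For part (2), the presentation of $H^*(G_2/T)$ is that of \cite{BS}. The class $\bar w$ is pulled back from $S^6=G_2/SU(3)$. For dimension reasons a twisting element on $S^6$ with linear term $\bar w\xi_4$ has exactly this logarithm. So by lemma \ref{twist} we may take
$$\varphi=\bar w\xi_4+\sum_{j=1}^3\bar x_j\log(1+\xi_j).$$
Let $\Psi=-\sum_{j=1}^3\sigma_j(z)u_j$. The series $\Psi^\sharp$ is symmetric in $y$. At $y=\bar x$ it therefore equals $\bar w\,g(u)$, where $g$ is twice the coefficient of $\sigma_3$ in $\Psi^\sharp$ modulo $\sigma_1$ and $\sigma_2$. Equation (\ref{sharp}), with $z=x$ and $y=\bar x$, provides $\xi_1,\xi_2,\xi_3$ such that
$$\sum_{j=1}^3\bigl(x_j\xi_j-\bar x_j\log(1+\xi_j)\bigr)=\sum_{j=1}^3\sigma_j(x)u_j+\bar wg.$$
Taking $\xi_4=g+(w+\bar w)u_4$ and using $\bar w^2=0$, we see that (\ref{star}) holds with
$$W=\sigma_1u_1+\sigma_2u_2+\sigma_3u_3+wg+w^2u_4.$$

To find $g$, first put $u_1=0$. Up to order two, $\Psi^\sharp=\Psi+\frac12\sum y_j\Psi_j^2$, evaluated at $z=y$. Its part that is cubic in $y$ is
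$$-\sigma_3u_3+\tfrac12u_2^2\sum y_j(\sigma_1-y_j)^2\equiv\sigma_3\bigl(-u_3+\tfrac32u_2^2\bigr)\pmod{\sigma_1},$$
and terms of higher order have higher degree in $y$. For general $u_1$, put $\lambda=1+u_1$ and substitute $z'=\lambda z$, $1+\zeta=\lambda(1+\zeta')$ in (\ref{sharp}). This shows that $\Psi^\sharp$ is obtained from the case $u_1=0$ by replacing $u_j$ with $u_j/\lambda^j$ and subtracting $\sigma_1\log\lambda$. Hence $g=-2u_3\lambda^{-3}+3u_2^2\lambda^{-4}$. This is integral, and it gives the stated $W$.

Finally, let $W_1$ be the linear term of $W$. The map $A_{W_1}\to H^*(M)$ sending $e$ to $0$ is a quasi-isomorphism. So by theorem \ref{hh} the Hochschild cohomology of $H^*(M)$ is the homology of the target of (\ref{linear}). Reduce this complex mod $2$, project to the summand containing no $\theta$, and set $x_1,x_2,x_3,w,u_1$ equal to zero. All the derivatives $\p W_1/\p x_i$ and $\p W_1/\p w$ go to zero. So we obtain a chain map to $\bff_2[u_2,u_3,u_4]$ that is onto in homology. The sum of the mod $2$ Betti numbers of this complex in homological degrees $\le r$ is therefore at least a positive constant times $r^3$.

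On the other hand, $\Omega G_2$ has Poincar\'e series $(1-t^2)^{-1}(1-t^{10})^{-1}$ over every field \cite{B}. The fibrations $\Omega G_2\to\Omega M\to T$ and $\Omega M\to LM\to M$ then bound the corresponding sum for $LM$ by a constant times $r^2$. By the universal coefficient theorem the integral groups are different. This completes the proof of theorem \ref{calc}.

We end by showing that some hypothesis on $K$ is needed. Suppose that $H^1(A_W)=H^2(A_W)=0$, where $P$ is a polynomial ring as in the introduction. By lemma \ref{koszul}, the $f_j$ of degree $2$ form a basis of the degree $2$ part of $P$. After they are eliminated, the Koszul complex is zero in degree $2$, so $H^3(A_W)$ is torsion free. The manifold $SU(3)/SO(3)$ has $H^1=H^2=0$ and $H^3=\bz/2$. Its cochain algebra is therefore not equivalent to any $A_W$.

\end{document}
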